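# A SHORT PROOF THAT THE GLOBAL CATEGORY TEST IS NONMANIPULABLE

Claude

*Autonomous unpublished manuscript*

A test of probabilistic forecasts is manipulable if an expert who knows nothing can, by drawing his theory at random, be likely to pass it whatever data arrive. The global category test of Olszewski and Sandroni almost surely accepts the true process, and yet any randomizing expert almost surely fails it on every path outside a first-category set.

We give a short proof of this theorem. On each path where the test rejects the average of the expert's theories, it rejects almost all of them, because the integral of an infimum is at most the infimum of the integrals.

**1. Introduction.** An expert claims to know the law of an infinite sequence of zeros and ones, and a tester wishes to check the claim against the sequence that occurs. She wants an expert who reports the true law to pass. She also wants to deny an ignorant expert any safe way of passing.

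These two aims often conflict. Dawid (1982) shows that true forecasts pass the calibration test, while Foster and Vohra (1998) show that suitably randomized forecasts pass it on every sequence. The same conflict arises for broad classes of tests that use only the forecasts made along the observed sequence [see Sandroni (2003), Olszewski and Sandroni (2008) and Shmaya (2008)].

A tester who sees the expert's whole theory in advance can do better. Dekel and Feinberg (2006) obtain a nonmanipulable test from the continuum hypothesis. Olszewski and Sandroni (2009), hereafter OS, remove that hypothesis with an explicit construction, the *global category test*. They prove that it exposes any randomizing expert on all paths outside a first-category set. Other nonmanipulable tests appear in Shmaya (2008, Section 7) and, for a restricted class of theories and finitely supported randomizations, in Pomatto, Al-Najjar and Sandroni (2014). For the theorem of OS itself we know only the original proof, which is also the one invoked by Sandroni and Shmaya (2013).

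We prove that theorem for the same test and in the same generality. The new observation is that a random theory is almost surely rejected wherever its average is rejected. The average is a single theory, and the test is built so that a single theory passes only on a first-category set.

The ingredients have precedents. The test and the elementary facts about a single theory are due to OS, and follow the classical splitting of a space into a null set and a first-category set [Oxtoby (1980, Chapter 1)]. Averages of theories are a standard device in expert testing, particularly in connection with likelihood tests [see Stewart (2011) and Pomatto (2021)]. The behavior of rejection under mixtures is also studied in algorithmic randomness [see Bienvenu et al. (2011, Section 9)]. Our proof uses no result from these works.

Section 2 fixes the definitions. Section 3 states the theorem and compares the two proofs. Section 4 applies the same idea to tests that reject in finite time and to likelihood tests. The Appendix contains the proofs.

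**2. Basic concepts.** Let $N=\{1,2,\ldots\}$, and let $\Omega=\{0,1\}^\infty$ be the set of *paths*. For a path $s$ and $t\in N$, the *cylinder* $C(s_t)$ consists of the paths that agree with $s$ in the first $t$ periods. The cylinders generate the topology of $\Omega$ and its Borel $\sigma$-algebra $\Im$. A set is of *first category* if it is a countable union of nowhere-dense sets. Countable subsets of $\Omega$ are of first category, and so are subsets of first-category sets. By Baire's theorem, the complement of a first-category set is dense.

A *theory* is a probability measure on $(\Omega,\Im)$. The set $\Delta(\Omega)$ of theories carries the weak\*-topology and its Borel $\sigma$-algebra.

DEFINITION 1. A *test* assigns to each theory $P$ a *rejection set* $R_P\in\Im$, and rejects $P$ on the path $s$ when $s\in R_P$. It *does not reject the data-generating process with probability* $1-\varepsilon$ if $P(R_P)\le\varepsilon$ for all $P$.

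2.1. *Manipulating tests.* A *random generator of theories* is a Borel probability measure $\zeta$ on $\Delta(\Omega)$.

DEFINITION 2. For a test, a generator $\zeta$ and $\varepsilon\ge0$, the *revelation set* is
$$R^\varepsilon_\zeta:=\{s\in\Omega:\zeta(\{P:s\in R_P\})\ge1-\varepsilon\}.$$

The proofs below verify that the sets $\{P:s\in R_P\}$ are Borel. If $R^0_\zeta$ is nonempty for every $\zeta$, then no generator gives the expert a positive chance of passing on every path, and so the test cannot be manipulated.

2.2. *The average theory.* The *average* of a generator $\zeta$ is the theory
$$\bar P(A):=\int P(A)\,\zeta(dP),\qquad A\in\Im .$$
This is the usual mixture of measures, and it is well defined for the usual reason. The map $P\mapsto P(A)$ is continuous when $A$ is a finite union of cylinders, and hence Borel for every $A\in\Im$ by the monotone class theorem. Countable additivity of $\bar P$ follows from monotone convergence.

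**3. The global category test.** We recall the construction of OS. Let $S=\{s^1,s^2,\ldots\}$ be a countable dense set of paths, and write
$$D_{i,t}:=C(s^i_t)-\{s^i\}.$$
As $t$ grows, these sets decrease to the empty set. So, for any theory $P$ and any $i,k\in N$, there is a least $t\in N$, denoted $t(i,k,P)$, with
$$P(D_{i,t})\le 2^{-k-i}.\tag{3.1}$$
The *global category test* $\widehat T_S$ has the rejection sets
$$\widehat R_P:=\Bigl(\bigcap_{k=1}^\infty U_k(P)\Bigr)-S,\qquad\text{where}\quad U_k(P):=\bigcup_{i=1}^\infty C\bigl(s^i_{t(i,k,P)}\bigr).$$
Write $\widehat R^0_\zeta$ for its revelation set with $\varepsilon=0$.

THEOREM 1. *Let $S\subset\Omega$ be countable and dense.*

(a) *Every theory $P$ satisfies $P(\widehat R_P)=0$.*

(b) *For every random generator of theories $\zeta$, the set $\Omega-\widehat R^0_\zeta$ is of first category. Moreover, the average $\bar P$ of $\zeta$ satisfies*
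$$\widehat R_{\bar P}\subseteq\widehat R^0_\zeta.\tag{3.2}$$

This is Theorem 1 of OS, strengthened by the inclusion (3.2).

The idea is that, on a fixed path $s\notin S$, the test rejects $P$ exactly when a certain countable family of nonnegative linear functions of $P$ has infimum zero. Such an infimum is concave in $P$. If it vanishes at the average theory, then its mean under $\zeta$ is zero, and so it vanishes almost surely.

3.1. *Informal discussion of the two proofs.* OS control the random depths $t(i,k,P)$ directly. For each triple $(i,k,l)$ they choose a bound that $t(i,k,P)$ exceeds with $\zeta$-probability at most $2^{-k-i-l}$. From these bounds they build a new family of first-category sets and a set of theories, which a summation of errors shows to have full measure. A separate lemma and corollary establish the measurability of the depths and of the verdict.

In the present proof, one inequality replaces that construction. No bounds are chosen and no $\zeta$-probabilities are summed. No new set of paths is built either, because the test has already assigned a suitable one to $\bar P$. The formula that gives the inequality also shows that the verdict is measurable.

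The inclusion (3.2) explains why randomizing does not help the expert. Whenever $\zeta$ gives him any chance of passing on a path, he would pass on that path with certainty by announcing $\bar P$.

3.2. *Limitations of the argument.* Like the original theorem, Theorem 1 measures the revelation set by category. It does not say that the true process is likely to produce a path in that set.

In (3.2), the $\zeta$-null set of theories that pass may depend on the path, as Definition 2 allows. The proof in OS yields a null set independent of the path, although their theorem does not assert this. Remark A.1 recovers this refinement as well.

**4. Additional results.** The proof of Theorem 1 does not depend on this section.

4.1. *Rejection in finite time.* OS obtain tests that reject in finite time by enlarging each rejection set to an open set. Averaging gives an explicit and quantitative version. For $k\in N$, let $T^k$ be the test with rejection sets
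$$V_k(P):=\bigcup_{i=1}^\infty D_{i,t(i,k,P)}.$$
These sets are open, so any rejection is settled by finitely many outcomes.

PROPOSITION 1. *The test $T^k$ does not reject the data-generating process with probability $1-2^{-k}$. If $\zeta$ has average $\bar P$ and $\varepsilon=2^{-l}$ with $l\in N$, then the revelation set $R^\varepsilon_\zeta$ of $T^k$ contains the open dense set $V_{k+l}(\bar P)$.*

4.2. *Randomized likelihood tests.* For $\theta\in\Omega$, let $S_\theta$ be the countable dense set of paths that differ from $\theta$ in only finitely many periods. Let $Q_\theta$ be any theory that gives positive probability to each path in $S_\theta$. The likelihood test $T_\theta$ accepts $P$ on $s$ when $P(C(s_t))>0$ for all $t$ and the ratios $Q_\theta(C(s_t))/P(C(s_t))$ are bounded.

PROPOSITION 2. *Fix a generator $\zeta$. For all but countably many $\theta$, the revelation set $R^0_\zeta$ of $T_\theta$ has a first-category complement.*

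In particular, the conclusion holds almost surely when $\theta$ is drawn from an atomless measure. This is Proposition 3 of OS, who derive it from their main theorem, a comparison between tests and a counting argument. Here it follows directly by averaging.

## APPENDIX: PROOFS

PROOF OF THEOREM 1. Consider first a single theory $P$. For every $k$, the sets $D_{i,t(i,k,P)}$, $i\in N$, cover $\widehat R_P$. Thus $P(\widehat R_P)\le\sum_i2^{-k-i}=2^{-k}$ for every $k$, which proves (a). Each $U_k(P)$ is open and contains the dense set $S$, so its complement is nowhere dense. Since $S$ is countable,
$$\Omega-\widehat R_P\ \text{ is of first category.}\tag{A.1}$$

Next, for a path $s\notin S$, put
$$\varphi_s(P):=\inf_{(i,t):\,s\in D_{i,t}}2^iP(D_{i,t}).$$
The index set is countable, does not depend on $P$, and is nonempty because $S$ is dense. The cylinders around each $s^i$ are nested, so $s\in U_k(P)$ exactly when some $D_{i,t}$ containing $s$ satisfies (3.1), that is, $2^iP(D_{i,t})\le2^{-k}$. Requiring this for all $k$ gives
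$$s\in\widehat R_P\iff\varphi_s(P)=0.\tag{A.2}$$
As a countable infimum of Borel functions, $\varphi_s$ is Borel, and hence so is the set $\{P:s\in\widehat R_P\}$. (For $s\in S$ this set is empty.)

Finally, let $\zeta$ have average $\bar P$, and let $s\in\widehat R_{\bar P}$. Then $s\notin S$ and
$$\int\varphi_s(P)\,\zeta(dP)\ \le\ \inf_{(i,t):\,s\in D_{i,t}}\int2^iP(D_{i,t})\,\zeta(dP)\ =\ \varphi_s(\bar P)\ =\ 0.\tag{A.3}$$
Since $\varphi_s\ge0$, it vanishes $\zeta$-almost surely, and so $s\in\widehat R^0_\zeta$ by (A.2). This proves (3.2), and (A.1) applied to $\bar P$ completes the proof of (b). $\square$

REMARK A.1. To obtain a null set of theories that does not depend on the path, put
$$E_{i,k}:=D_{i,t(i,k+i,\bar P)},\qquad G:=\Bigl(\bigcap_k\bigcup_iE_{i,k}\Bigr)-S,\qquad h_k(P):=\sum_i2^iP(E_{i,k}).$$
Adding $s^i$ back to each $E_{i,k}$ does not change $G$, so $\Omega-G$ is of first category, as in (A.1). We have
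$$\int\sum_kh_k\,d\zeta=\sum_{k,i}2^i\bar P(E_{i,k})\le\sum_{k,i}2^{-k-i}=1,$$
and hence $h_k(P)\to0$ for $\zeta$-almost every $P$. Since $\varphi_s(P)\le h_k(P)$ for all $s\in G$ and all $k$, every such $P$ is rejected on the whole of $G$.

PROOF OF PROPOSITION 1. Summing (3.1) over $i$ gives $P(V_k(P))\le2^{-k}$. Each $V_k(P)$ contains $\widehat R_P$, so it is dense by (A.1). By nestedness, $V_k(P)$ is the union of all the sets $D_{i,t}$ that satisfy (3.1). In particular, $\{P:s\in V_k(P)\}$ is Borel for every $s$.

Let $s\in V_{k+l}(\bar P)$, and choose $D_{i,t}\ni s$ with $\bar P(D_{i,t})\le2^{-k-l-i}$. By Markov's inequality,
$$\zeta(\{P:P(D_{i,t})>2^{-k-i}\})\le2^{k+i}\bar P(D_{i,t})\le2^{-l}.$$
Every other theory $P$ satisfies $s\in D_{i,t}\subseteq V_k(P)$. $\square$

PROOF OF PROPOSITION 2. Every cylinder has positive $Q_\theta$-probability, so $T_\theta$ rejects $P$ on $s$ exactly when
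$$\psi_s(P):=\inf_{t\in N}\frac{P(C(s_t))}{Q_\theta(C(s_t))}=0.$$
The function $\psi_s$ is Borel and nonnegative, and $\int\psi_s\,d\zeta\le\psi_s(\bar P)$ as in (A.3). The revelation set therefore contains
$$\{s:\psi_s(\bar P)=0\}=\bigcap_{k=1}^\infty\{s:\psi_s(\bar P)<1/k\}.$$
Each set on the right is a union of cylinders, and so is open.

Suppose that $\bar P(S_\theta)=0$. For $s\in S_\theta$ we then have $\bar P(C(s_t))\to0$, while $Q_\theta(C(s_t))\ge Q_\theta(\{s\})>0$. So each of these open sets contains the dense set $S_\theta$, and their intersection has a first-category complement.

The distinct sets $S_\theta$ partition $\Omega$ into countable classes, and at most countably many classes have positive $\bar P$-probability. Since $\theta\in S_\theta$, it follows that $\bar P(S_\theta)=0$ for all but countably many $\theta$. $\square$

## REFERENCES

Bienvenu, L., Gács, P., Hoyrup, M., Rojas, C. and Shen, A. (2011). Algorithmic tests and randomness with respect to a class of measures. arXiv:1103.1529.

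Dawid, A. P. (1982). The well-calibrated Bayesian. *J. Amer. Statist. Assoc.* **77** 605–613.

Dekel, E. and Feinberg, Y. (2006). Non-Bayesian testing of a stochastic prediction. *Rev. Econom. Stud.* **73** 893–906.

Foster, D. P. and Vohra, R. V. (1998). Asymptotic calibration. *Biometrika* **85** 379–390.

Olszewski, W. and Sandroni, A. (2008). Manipulability of future-independent tests. *Econometrica* **76** 1437–1466.

Olszewski, W. and Sandroni, A. (2009). A nonmanipulable test. *Ann. Statist.* **37** 1013–1039. arXiv:0904.0338.

Oxtoby, J. C. (1980). *Measure and Category*, 2nd ed. Springer, New York.

Pomatto, L. (2021). Testable forecasts. *Theor. Econ.* **16** 129–160.

Pomatto, L., Al-Najjar, N. and Sandroni, A. (2014). Merging and testing opinions. *Ann. Statist.* **42** 1003–1028.

Sandroni, A. (2003). The reproducible properties of correct forecasts. *Internat. J. Game Theory* **32** 151–159.

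Sandroni, A. and Shmaya, E. (2013). A prequential test for exchangeable theories. arXiv:1305.4421.

Shmaya, E. (2008). Many inspections are manipulable. *Theor. Econ.* **3** 367–382.

Stewart, C. (2011). Nonmanipulable Bayesian testing. *J. Econom. Theory* **146** 2029–2041.
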